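\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\grad}{grad}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\e}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Geodesic Orbit Spaces of Positive Euler Characteristic:\\ a Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

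\begin{document}
\maketitle

\begin{abstract}
A Riemannian homogeneous space $(G/H,g)$ is a GO-space if its geodesics are orbits of one-parameter subgroups of $G$. Alekseevsky and Nikonorov proved that, for a compact simple group $G$, the simply connected non-normal GO-spaces of positive Euler characteristic are $SO(2n+1)/U(n)$ and $Sp(n)/U(1)\cdot Sp(n-1)$ with their non-normal invariant metrics. We give a short elementary proof of this theorem. The classification is derived from one lemma on pairs of roots and one computation with quaternionic $3\times3$ matrices. No earlier classification of GO-spaces or of subgroups of maximal rank is used.
\end{abstract}

\section{Introduction}

Let $M=G/H$ be a homogeneous space with an invariant Riemannian metric $g$. Following O.~Kowalski and L.~Vanhecke \cite{KV}, one calls $(G/H,g)$ a \textbf{geodesic orbit space}, or \textbf{GO-space}, if each geodesic is an orbit of a one-parameter subgroup of $G$. For compact $G$, the basic examples are the \textbf{normal} metrics, which come from bi-invariant metrics on $G$. Further examples are provided by \textbf{weakly symmetric} spaces, in which every pair of points is swapped by some element of $G$, see \cite{BKV,Zi}. C.~Gordon \cite{Gor} and H.~Tamaru \cite{Ta} studied GO-metrics obtained by rescaling the fibres of a homogeneous fibration.

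D.V.~Alekseevsky and A.~Arvanitoyeorgos found necessary conditions for a flag manifold to carry a non-normal GO-metric \cite{AA02}, and then classified such flag manifolds \cite{AA}. For simple $G$ they form two series,
\[
SO(2n+1)/U(n),\qquad Sp(n)/U(1)\cdot Sp(n-1),\qquad n\ge2 .
\]
D.V.~Alekseevsky and Yu.G.~Nikonorov \cite{AN} showed that no new examples appear among all simply connected spaces of positive Euler characteristic. Their proof passes to totally geodesic orbits of subgroups of rank two. These orbits are treated with the help of \cite{AA} and of a result of V.N.~Berestovskii and Yu.G.~Nikonorov on the group $G_2$ \cite{BN}. An induction on the rank completes the argument.

Recently H.~Chen, Z.~Chen, Z.~Yan and F.~Zhu \cite{CCYZ} obtained a classification for compact simple $G$ and arbitrary closed $H$, which includes the two series. Their tools include the connectedness of fibres of moment maps, stabilizers of representations and tables of embedded subalgebras.

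The purpose of this paper is to prove the theorem of \cite{AN} directly from the geodesic equation. We use only standard facts about compact Lie groups, root systems and symmetric spaces, for which we refer to \cite{Bou,Hel}.

The idea is as follows. Since $H$ has maximal rank, an invariant metric assigns a number $\lambda(\alpha)$ to each root $\alpha$. Suppose that $\alpha$, $\beta$ are not roots of $H$, that $\lambda(\alpha)\ne\lambda(\beta)$, and that $\alpha-\beta$ is a root. A single component of the geodesic equation shows that $\alpha$ and $\beta$ have different lengths and that, if $\alpha$ is the shorter one, $2\alpha-\beta$ is a root of $H$ (Lemma~\ref{key}). This rule excludes the simply-laced types, $G_2$ and $F_4$, and determines $H$ and the metric in type $B_n$, in a few lines each. In type $C_n$ one more tangent vector has to be tested. The starting point, a pair of roots with different values of $\lambda$, is taken from \cite{AN}. The simplification is that Lemma~\ref{key} is proved at once in $G$, so that neither the reduction to rank two nor the induction is needed.

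Section~\ref{s2} contains the notation and the geodesic lemma, and Section~\ref{s3} three simple properties of GO-spaces. These facts are known, and we include their proofs. The theorem is stated and proved in Section~\ref{s4}.

\section{Preliminaries and notations}\label{s2}

Throughout, $G$ is a compact connected Lie group with simple Lie algebra $\fg$, and $H$ is a closed subgroup with Lie algebra $\fh$. Let $\langle\cdot,\cdot\rangle$ be the negative of the Killing form and $\fm=\fh^\perp$. We identify $\fm$ with the tangent space of $M=G/H$ at $o=eH$. An invariant metric $g$ is given on $\fm$ by
\[
g(X,Y)=\langle AX,Y\rangle ,
\]
where the \textbf{metric endomorphism} $A$ is symmetric, positive definite and commutes with $\Ad_H$. We extend $A$ to $\fg$ by setting $A|_{\fh}=0$. The metric is normal if and only if $A|_{\fm}$ is scalar. As in \cite{AN}, a GO-space with a non-normal metric is called \textbf{proper}.

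The following is the geodesic lemma of \cite{KV}, essentially in the form of \cite{AA}.

\begin{lemma}\label{geod}
$(G/H,g)$ is a GO-space if and only if for every $X\in\fm$ there is $Z\in\fh$ with
\[
[Z+X,AX]=0 .
\]
\end{lemma}

\begin{proof}
Regard $V\in\fg$ as a Killing field and put $f=g(V,V)$. Then $\nabla_VV=-\frac12\grad f$, and $f$ is invariant under the flow of $V$. Hence $\exp(tV)o$ is a geodesic exactly when $o$ is a critical point of $f$. For $a\in G$ we have $f(ao)=\langle A\Ad_a^{-1}V,\Ad_a^{-1}V\rangle$, so for $Y\in\fg$
\[
\tfrac{d}{dt}\big|_{t=0}f(\exp(tY)o)=-2\langle[Y,V],AV\rangle=-2\langle Y,[V,AV]\rangle .
\]
Thus the orbit is a geodesic if and only if $[V,AV]=0$. Its initial velocity is $X$ if and only if $V=Z+X$ with $Z\in\fh$, and then $AV=AX$. By homogeneity it is enough to consider geodesics through $o$.
\end{proof}

\section{Properties of GO-spaces}\label{s3}

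The first two lemmas appear in \cite{AN}. The third is a form of the criterion used in \cite{Gor,Ta}.

\begin{lemma}\label{bracket}
Let $(G/H,g)$ be a GO-space, and let $X,Y\in\fm$ satisfy $AX=x_1X$, $AY=x_2Y$. Then for some $Z\in\fh$
\begin{equation}\label{main}
(x_1-x_2)[X,Y]=x_1[Z,X]+x_2[Z,Y].
\end{equation}
\end{lemma}

\begin{proof}
This is the equation $[Z+X+Y,\,x_1X+x_2Y]=0$ of Lemma~\ref{geod}.
\end{proof}

\begin{lemma}\label{ideal}
If $\fm=\fp\oplus\fq$ with non-zero $\ad_{\fh}$-invariant summands, then $[\fp,\fq]\neq0$.
\end{lemma}

\begin{proof}
Otherwise the subalgebra generated by $\fp$ commutes with $\fq$ and is normalized by $\fh$ and $\fp$. It is then a non-zero ideal, so it equals $\fg$. Hence $\fq$ is central, which is impossible.
\end{proof}

\begin{lemma}\label{suff}
Let $\fm=\fm_1\oplus\fm_2$ and $A|_{\fm_i}=x_i\cdot\mathbf 1$. Suppose that for all $X\in\fm_1$, $Y\in\fm_2$ there is $W\in\fh$ with $[W,Y]=0$ and $[W,X]=[Y,X]$. Then $(G/H,g)$ is a GO-space.
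\end{lemma}

\begin{proof}
The element $Z=\frac{x_2-x_1}{x_1}W$ satisfies \eqref{main}, that is, $[Z+X+Y,A(X+Y)]=0$.
\end{proof}

\section{GO-spaces with positive Euler characteristic}\label{s4}

\subsection{Roots and eigenvalues of the metric}

Assume that $M$ is simply connected and $\chi(M)>0$. Then $H$ is connected and, by the theorem of Hopf and Samelson \cite{HS}, contains a maximal torus $T$ of $G$. In particular, $H$ contains the centre of $G$, and $M$ is determined by the pair $(\fg,\fh)$. Write
\[
\fg^{\CC}=\ft^{\CC}+\sum_{\alpha\in R}\fg_\alpha,\qquad
\fh^{\CC}=\ft^{\CC}+\sum_{\alpha\in R_0}\fg_\alpha ,
\]
where $R$ is the root system of $G$ and $R_0=-R_0$ is that of $H$. Choose non-zero vectors $E_\alpha\in\fg_\alpha$ with $\overline{E_\alpha}=E_{-\alpha}$, the conjugation being taken with respect to $\fg$. Recall that $[E_\alpha,E_\beta]\ne0$ whenever $\alpha+\beta\in R$.

The operator $A$ commutes with $\Ad_T$, so it acts on the line $\fg_\alpha$ by a scalar $\lambda(\alpha)=\lambda(-\alpha)\geq0$. This scalar vanishes exactly for $\alpha\in R_0$. Since $A$ also commutes with $\ad_{E_\delta}$ for $\delta\in R_0$, every invariant metric satisfies
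\begin{equation}\label{inv}
\lambda(\alpha+\delta)=\lambda(\alpha)\qquad\text{if }\delta\in R_0\text{ and }\alpha,\ \alpha+\delta\in R .
\end{equation}
In particular, a root which is a sum of two roots of $R_0$ lies in $R_0$.

Recall also that $R$ has at most two root lengths. If there are two, the ratio of their squares is $2$ for $B_n$, $C_n$, $F_4$ and $3$ for $G_2$. The Weyl group is transitive on the roots of each length.

\subsection{The main theorem}

Consider two series of triples $H\subset K\subset G$, with $n\ge2$. In both we put $\fm_1=\fk^\perp$ and $\fm_2=\fk\cap\fm$, where $\fk$ is the Lie algebra of $K$.

\begin{enumerate}
\item[$a)$] $G=SO(2n+1)$, $K=SO(2n)$, $H=U(n)$. Here $R_0=\{\e_r-\e_s\}$. The module $\fm_1\cong\CC^n$ has the roots $\pm\e_r$, and $\fm_2\cong\Lambda^2\CC^n$ has the roots $\pm(\e_r+\e_s)$, $r\neq s$.

\item[$b)$] $G=Sp(n)$, $K=Sp(1)\cdot Sp(n-1)$, $H=U(1)\cdot Sp(n-1)$. Here $R_0$ consists of the roots orthogonal to $\e_1$. The module $\fm_1\cong\mathbb H^{n-1}$ has the roots $\pm\e_1\pm\e_r$, $r\ge2$, and $\fm_2\cong\RR\qj+\RR\qk$ has the roots $\pm2\e_1$. We write $\qi,\qj,\qk$ for the quaternion units.
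\end{enumerate}

By \eqref{inv}, in both cases every invariant metric is one of the metrics $g_{x_1,x_2}$ defined by
\[
A|_{\fm}=x_1\cdot\mathbf 1_{\fm_1}+x_2\cdot\mathbf 1_{\fm_2},\qquad x_1,x_2>0 .
\]

\begin{theorem}[Alekseevsky--Nikonorov \cite{AN}]\label{thm}
Let $G$ be a compact connected simple Lie group, and let $M=G/H$ be simply connected with $\chi(M)>0$. Then $(M,g)$ is a proper GO-space if and only if
\[
M=SO(2n+1)/U(n)\quad\text{or}\quad M=Sp(n)/U(1)\cdot Sp(n-1),\qquad n\ge2,
\]
and $g=g_{x_1,x_2}$ with $x_1\ne x_2$. The metric $g_{x_1,x_2}$ is normal exactly when $x_2=x_1$, and symmetric exactly when $x_2=2x_1$. All these spaces are weakly symmetric flag manifolds.
\end{theorem}

\subsection{Proof of the main theorem: the classification}

Let $(M,g)$ be a proper GO-space as in the theorem.

\begin{lemma}\label{key}
Let $\alpha,\beta\in R\setminus R_0$ be such that $\alpha-\beta\in R$, $\lambda(\alpha)\neq\lambda(\beta)$ and $|\alpha|\le|\beta|$. Then
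\[
|\alpha|<|\beta|\qquad\text{and}\qquad 2\alpha-\beta\in R_0 .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{bracket} to $X=E_\alpha+E_{-\alpha}$ and $Y=E_\beta+E_{-\beta}$. The $\fg_{\alpha-\beta}$-component of $[X,Y]$ is $[E_\alpha,E_{-\beta}]\ne0$. By \eqref{main}, one of $[Z,X]$, $[Z,Y]$ also has a non-zero component in $\fg_{\alpha-\beta}$. Hence $\alpha-\beta$ equals $\delta\pm\alpha$ or $\delta\pm\beta$ for some $\delta\in R_0\cup\{0\}$. So $\delta$ is one of $-\beta$, $2\alpha-\beta$, $\alpha-2\beta$, $\alpha$. None of these is zero, and $-\beta,\alpha\notin R_0$. Therefore
\begin{equation}\label{alt}
2\alpha-\beta\in R_0\qquad\text{or}\qquad 2\beta-\alpha\in R_0 .
\end{equation}
If $|\alpha|<|\beta|$, then $|2\beta-\alpha|\ge2|\beta|-|\alpha|>|\beta|$. Since there are at most two root lengths, $2\beta-\alpha$ is not a root, and we are done.

Suppose that $|\alpha|=|\beta|$. Then both vectors in \eqref{alt} have squared length $|\alpha|^2+2|\alpha-\beta|^2$, and one of them is a root. So $\alpha$ is short, $|\alpha-\beta|\ge|\alpha|$, and this squared length is at least $3|\alpha|^2$. This forces $R=G_2$ and $|\alpha-\beta|=|\alpha|$. Thus $\alpha$, $\beta$ are short roots of $G_2$ at an angle $\pi/3$, and $\alpha+\beta$ is a long root. But now the same reasoning applies to the pair $\alpha$, $-\beta$ and gives $|\alpha+\beta|=|\alpha|$, a contradiction.
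\end{proof}

\begin{corollary}\label{equal}
If two roots in $R\setminus R_0$ have the same length and differ by a root, then $\lambda$ takes the same value on them.
\end{corollary}

Apply Lemma~\ref{ideal} to an eigenspace of $A|_{\fm}$ and its orthogonal complement in $\fm$. We obtain roots $\alpha,\beta\notin R_0$ with $\lambda(\alpha)\ne\lambda(\beta)$ and $[E_\alpha,E_{-\beta}]\ne0$, so that $\alpha-\beta\in R$. By Lemma~\ref{key} we may assume that
\[
\alpha\text{ is short},\qquad\beta\text{ is long},\qquad 2\alpha-\beta\in R_0 .
\]
In particular, $R$ is not simply-laced. Since $|\beta-\alpha|\le|\beta|$, the angle between $\alpha$ and $\beta$ is acute. Put $x_1=\lambda(\alpha)$ and $x_2=\lambda(\beta)$. Below we normalize $\alpha$, $\beta$ by the Weyl group, which amounts to replacing $H$ by a conjugate subgroup.

\medskip\noindent\textbf{Type $G_2$.}
The roots $-\alpha$, $\beta$ form a basis of $R$, so $3\alpha-\beta$ and $2\beta-3\alpha$ are long roots. As $3\alpha-\beta=\alpha+(2\alpha-\beta)$, we get $\lambda(3\alpha-\beta)=x_1$ from \eqref{inv}. The long roots $\beta$ and $3\alpha-\beta$ differ by the root $2\beta-3\alpha$, which contradicts Corollary~\ref{equal}.

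\medskip\noindent\textbf{Types $B_n$ ($n\ge2$) and $F_4$.}
The system $B_n$ consists of the roots $\pm\e_r$ and $\pm\e_r\pm\e_s$. The system $F_4$ consists of $B_4$ and the short roots $\frac12(\pm\e_1\pm\e_2\pm\e_3\pm\e_4)$. In both cases we may take $\alpha=\e_1$ and $\beta=\e_1+\e_2$, so that $\e_1-\e_2\in R_0$.

Let $r\ge3$. If $\e_1+\e_r\notin R_0$, then comparison with $\beta$ gives $\lambda(\e_1+\e_r)=x_2$ by Corollary~\ref{equal}. Lemma~\ref{key} for the pair $\e_1$, $\e_1+\e_r$ then gives $\e_1-\e_r\in R_0$. So one of $\e_1\pm\e_r$ always lies in $R_0$. After changing the signs of some $\e_r$, $r\geq3$, we have $\e_1-\e_r\in R_0$ for all $r\ge2$. By \eqref{inv},
\begin{equation}\label{Bn}
\e_r-\e_s\in R_0,\qquad\lambda(\e_r)=x_1,\qquad\lambda(\e_r+\e_s)=x_2\qquad\text{for all }r\ne s .
\end{equation}
For $B_n$ this determines $\lambda$ on all roots, and we obtain the space $a)$ with the metric $g_{x_1,x_2}$.

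For $F_4$, the roots $\frac12\big(\e_1+\e_2\pm(\e_3+\e_4)\big)$ have sum $\beta$, so one of them, say $\sigma$, is not in $R_0$. As $\sigma-\e_1$ is a root, Corollary~\ref{equal} gives $\lambda(\sigma)=x_1$. Lemma~\ref{key} for the pair $\sigma$, $\beta$ now yields $\pm(\e_3+\e_4)=2\sigma-\beta\in R_0$, contrary to \eqref{Bn}.

\medskip\noindent\textbf{Type $C_n$ ($n\geq3$).}
The roots are $\pm2\e_r$ and $\pm\e_r\pm\e_s$. We may take $\alpha=\e_1+\e_2$ and $\beta=2\e_1$, so that $2\e_2\in R_0$.

For $r\ge3$ the roots $\e_1\pm\e_r$ have sum $\beta$, so one of them, say $\sigma$, is not in $R_0$. Comparison with $\alpha$ gives $\lambda(\sigma)=x_1$ by Corollary~\ref{equal}. Lemma~\ref{key} for the pair $\sigma$, $\beta$ gives $\pm 2\e_r\in R_0$. Together with \eqref{inv}, this shows that
\begin{equation}\label{Cn}
\lambda(2\e_1)=x_2,\qquad 2\e_r\in R_0,\qquad\lambda(\e_1\pm\e_r)=x_1\qquad\text{for all }r\ge2 .
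\end{equation}
To obtain the space $b)$ with the metric $g_{x_1,x_2}$, it remains to prove that $\e_r\pm\e_s\in R_0$ for $2\le r<s$. Suppose that this fails, say for $(r,s)=(2,3)$. Then $\lambda(\e_2+\e_3)=\lambda(\e_2-\e_3)\neq0$ by \eqref{inv}. Comparison with $\e_1+\e_2$ shows that this value is $x_1$.

Realize $\fg$ as the skew-Hermitian quaternionic $n\times n$ matrices, with $\ft$ the diagonal matrices with entries in $\RR\qi$. The pair of off-diagonal entries $(r,s)$, $(s,r)$ corresponds to the four roots $\pm\e_r\pm\e_s$. The part $\RR\qj+\RR\qk$ of the entry $(1,1)$ corresponds to $\pm2\e_1$. Hence the upper left $3\times3$ block of every $Z\in\fh$ is diagonal, and $Z_{11}\in\RR\qi$. Let $X$, $Y$ be the matrices which vanish outside this block and have the blocks
\[
\begin{pmatrix}0&1&1\\-1&0&\qi\\-1&\qi&0\end{pmatrix},\qquad
\begin{pmatrix}\qj&0&0\\0&0&0\\0&0&0\end{pmatrix},
\]
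respectively. Then $AX=x_1X$ and $AY=x_2Y$. Equation \eqref{main} can be written as
\[
[D,X]=-x_2[Z,Y],\qquad\text{where } D=x_1Z+(x_1-x_2)Y .
\]
The upper left block of the right-hand side is diagonal, and that of $D$ has the form $\diag(d_1,d_2,d_3)$. The entries $(1,2)$, $(1,3)$, $(2,3)$ of the equation therefore read
\[
d_1=d_2,\qquad d_1=d_3,\qquad d_2\qi=\qi d_3 .
\]
So $d_1$ commutes with $\qi$. This is impossible, because $d_1\in\RR\qi+(x_1-x_2)\qj$ and $x_1\ne x_2$. The classification is complete.

\begin{remark}
The last step cannot be replaced by further use of Lemma~\ref{key}. On the space $Sp(3)/U(1)\cdot Sp(1)\cdot Sp(1)$, the invariant metric given by \eqref{Cn} and $\lambda(\e_2\pm\e_3)=x_1$ satisfies the conclusion of that lemma, although it is not a GO-metric for $x_1\ne x_2$.
\end{remark}

\subsection{Proof of the main theorem: the two series}

We now verify the properties of the spaces $a)$ and $b)$. They are known: see \cite{Zi} for weak symmetry, \cite{Ta,AA} for the GO-property and \cite{Ker} for the symmetric metrics. It is clear that $g_{x_1,x_2}$ is normal exactly when $x_1=x_2$.

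\medskip\noindent\textbf{Flag manifolds.}
Let $z\in\ft$ be the complex structure of $\RR^{2n}=\CC^n$ in case $a)$, and $z=\diag(\qi,0,\dots,0)$ in case $b)$. The centralizer of $z$ is $H$. So $M$ is an adjoint orbit, that is, a flag manifold. In particular, it is simply connected and $\chi(M)>0$. Note that $\ad_z^2$ equals $-1$ on $\fm_1$ and $-4$ on $\fm_2$.

\medskip\noindent\textbf{The GO-property and weak symmetry.}
Fix $X\in\fm_1$ and $Y\in\fm_2$. We shall find $W$ as in Lemma~\ref{suff}, and $h\in H$ with $\Ad_h(X+Y)=-(X+Y)$. The first gives the GO-property for all $x_1,x_2$. The second gives weak symmetry. Indeed, join two given points by a geodesic segment and move its midpoint to $o$. The element $h$ associated with the velocity at $o$ reverses the segment, and so swaps its ends.

In case $a)$, the operator $\ad_Y$ acts on $\fm_1=\CC^n$ as the skew-symmetric antilinear map associated with $Y\in\Lambda^2\CC^n$. Every complex skew-symmetric matrix is unitarily congruent to a direct sum of $2\times2$ blocks and a zero block \cite{You}. Hence there is a unitary decomposition
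\[
\CC^n=V_0\oplus V_1\oplus\dots\oplus V_m,\qquad Y\in\Lambda^2V_1\oplus\dots\oplus\Lambda^2V_m,
\]
with $\dim_{\CC}V_0\le1$ and $\dim_{\CC}V_r=2$ for $r\ge1$. The group $L=SU(V_1)\times\dots\times SU(V_m)\subset H$ fixes $Y$. Its orbit through $X$ is a product of spheres in $V_1,\dots,V_m$ and a point of $V_0$. The skew-symmetric operator $\ad_Y$ preserves each $V_r$ and annihilates $V_0$, so $[Y,X]$ is tangent to this orbit. This gives $W$ in the Lie algebra of $L$.

Next, for $r\ge1$ choose a unitary basis of $V_r$ in which the $V_r$-component of $X$ is a multiple of the first vector. Let $h$ act as $\diag(-1,1)$ on each such $V_r$ and as $-1$ on $V_0$. Then $\Ad_hX=-X$ and $\Ad_hY=-Y$.

In case $b)$, an element $(t,B)\in U(1)\times Sp(n-1)$ acts on $\mathbb H^{n-1}\oplus(\RR\qj+\RR\qk)$ by
\[
(X,Y)\mapsto(BXt^{-1},\,tYt^{-1}).
\]
The group $Sp(n-1)$ fixes $Y$ and is transitive on the spheres of $\fm_1$. The vector $[Y,X]\in\fm_1$ is orthogonal to $X$, so $W$ exists in $\mathfrak{sp}(n-1)$. For $h$ we take $(\qi,B)$, where $BX=-X\qi$.

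\medskip\noindent\textbf{Symmetric metrics.}
Suppose that $g=g_{x_1,x_2}$ is symmetric. The Kirillov--Kostant form $\omega(X,Y)=\langle[z,X],Y\rangle$ is a closed invariant $2$-form on $M$. Its codifferential is an invariant $1$-form, and vanishes because $T$ fixes no non-zero vector of $\fm$. So $\omega$ is harmonic. Harmonic forms on a compact symmetric space are parallel. Therefore the invariant field of endomorphisms defined by $J=(A|_{\fm})^{-1}\circ\ad_z$ is parallel. We have
\[
J^2|_{\fm_1}=-\frac1{x_1^2}\cdot\mathbf 1,\qquad J^2|_{\fm_2}=-\frac4{x_2^2}\cdot\mathbf 1 .
\]
If $x_2\neq2x_1$, then $\fm_1$ defines a parallel, hence integrable, distribution, and $\fh+\fm_1$ is a subalgebra. This is false, since the root $\e_1+\e_2$ in case $a)$, and the root $2\e_1$ in case $b)$, is a sum of two roots of $\fm_1$. Thus $x_2=2x_1$.

Conversely, $SO(2n+1)$ acts on the symmetric space $SO(2n+2)/U(n+1)$ with stabilizer $U(n)$ at the base point. The action is transitive, because the orbit is compact and has the full dimension $n(n+1)$. Likewise, $Sp(n)$ acts transitively on $\CC P^{2n-1}$ with stabilizer $U(1)\cdot Sp(n-1)$. So in both cases $M$ has a $G$-invariant symmetric metric. By the previous paragraph it is of the form $g_{x,2x}$, and every metric with $x_2=2x_1$ is a multiple of it. Theorem~\ref{thm} is proved.\hfill$\square$

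\end{document}
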